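\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bB}{{\mathbf{B}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\Gal}{{\operatorname{Gal}}}
\newcommand{\tr}{{\operatorname{tr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Elements of Odd Order in Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paige asked whether every coset of a Sylow $2$-subgroup of a finite group
contains an element of odd order, and Thompson showed that this fails in
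$\PSL_2(53)$. We settle the question for each infinite family of finite simple
groups. The answer is yes for all symmetric and alternating groups and, more
generally, for every group whose nonabelian composition factors are alternating
or of Lie type in characteristic $2$. It is no for infinitely many groups of each
Lie type in each odd characteristic. We also determine all the alternating groups
for which a conjecture of Pellegrini and Shumyatsky on centralizers of involutions
fails. Finally, we show that a modified form of that conjecture holds for
alternating groups but is false in general.
\end{abstract}

\maketitle

\section{Introduction}

We say that a finite group $G$ has {\it Paige's property} if every coset of a
Sylow $2$-subgroup of $G$ contains an element of odd order. Taking inverses
shows that it does not matter whether one uses left or right cosets. A solvable
group has this property, since a Hall $2'$-subgroup meets every such coset.

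In the early 1960s, Paige asked whether the same is true of all finite groups.
Thompson \cite{T} showed that $\PSL_2(53)$ is a counterexample. Goldstein and
Guralnick \cite{GG} proved an analog for odd primes, again with the groups
$\PSL_2(q)$, and Guralnick \cite{G} used such cosets to answer a question of Taylor
on adequate representations. A heuristic argument in \cite{GG} suggests that
there should be many more examples.

For symmetric and alternating groups only partial results were known. Zhang and
Shen \cite{ZS}, working on a question of Zappa, showed that a nontrivial coset of a
Sylow $p$-subgroup of $A_n$ cannot consist of $p$-elements. For $p=2$, this gives
an element whose order is not a power of $2$, but not an element of odd order.
Lindzey \cite{L} proved that a subset of $S_n$ in which the quotient of any two
distinct elements has even order has size at most $2^{n-1}$. This implies
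Paige's property when $n$ is a power of $2$, since $2^{n-1}$ is then the order of a
Sylow $2$-subgroup. Our first result covers every degree.

\begin{theorem} \label{sym}
For every $n$, the groups $S_n$ and $A_n$ have Paige's property.
\end{theorem}

By a simple group of Lie type we mean a simple group $\bG^F/Z(\bG^F)$, with $\bG$ a
simply connected simple algebraic group and $F$ a Steinberg endomorphism. In
particular, we do not count $G_2(2)'$ or the Tits group as groups of Lie type in
characteristic $2$. Combining Theorem \ref{sym} with standard properties of the
Steinberg character, we obtain:

\begin{theorem} \label{factors}
Let $G$ be a finite group in which every nonabelian composition factor is
alternating or of Lie type in characteristic $2$. Then $G$ has Paige's property.
\end{theorem}

In the other direction, the examples of \cite{T} and \cite{GG} have analogs in all
ranks. If $\bG$ is a simply connected simple algebraic group defined over $\FF_q$,
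write $G(q)=\bG(\FF_q)$, and let $\bar G(q)$ be the quotient of $G(q)$ by
$G(q) \cap Z(\bG)$.

\begin{theorem} \label{lie}
Let $\bG$ be a simply connected simple algebraic group defined over $\FF_{q_0}$.
Let $p$ be a prime that divides $|\bar G(q_0)|$ but not $q_0$. There is a positive
multiple $N$ of $6$ such that, if $q=q_0^f$ with $f \equiv 1 \pmod N$ and $f$
sufficiently large, then:
\begin{enumerate}
\item $\bar G(q_0)$ contains a Sylow $p$-subgroup of $\bar G(q)$; and
\item some coset of $\bar G(q_0)$ in $\bar G(q)$ consists of elements of order
divisible by $p$.
\end{enumerate}
\end{theorem}

This answers Paige's question family by family:

\begin{cor} \label{families}
The alternating groups and the simple groups of Lie type in characteristic $2$ have
Paige's property. For each Lie type and each odd characteristic in which that type
occurs, infinitely many simple groups of that type and characteristic do not.
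\end{cor}

There is a related problem about involutions. Pellegrini and Shumyatsky \cite{PS}
proved that every coset of the centralizer of an involution in $\PSL_2(q)$ contains an
element of odd order. They conjectured the same for every finite simple group other
than $\PSL_n(2)$ with $n \ge 4$. Kundu and Mishra \cite{KM} showed that the conjecture
fails for $A_{8m}$ with $m \ge 2$. We show that there are no further exceptions among
the alternating groups (recall that $A_8 \cong \PSL_4(2)$).

\begin{theorem} \label{involutions}
Let $G=S_n$ or $A_n$, let $t \in G$ be an involution and let $x \in G$. Then
$xC_G(t)$ contains no element of odd order if and only if the supports of $t$ and
$xtx^{-1}$ are complementary. In particular, $A_n$ has an involution centralizer
with such a coset if and only if $8$ divides $n$.
\end{theorem}

An involution is called $2$-central if it lies in the center of a Sylow
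$2$-subgroup. The following modified conjecture is stated in \cite{KM}, where it is
checked for $A_4$, $A_8$ and $A_{16}$:
\begin{itemize}
\item[$(*)$] if $t$ is a $2$-central involution of a finite group $G$, then every
coset of $C_G(t)$ contains an element of odd order.
\end{itemize}

\begin{theorem} \label{modified}
\begin{enumerate}
\item Statement $(*)$ holds for every group as in Theorem \ref{factors}, and so for
all symmetric and alternating groups.
\item Statement $(*)$ fails for infinitely many perfect groups.
\end{enumerate}
\end{theorem}

The groups in (2) are not simple, and we do not decide $(*)$ for all simple groups.
Nor do we decide Paige's question for the sporadic groups, or for each individual
group of Lie type in odd characteristic. None of the proofs uses the classification of
finite simple groups.

In Section 2, we compute the average characteristic polynomial on certain cosets in
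$S_n$ and deduce Theorem \ref{sym}. Theorem \ref{factors} is proved in Section 3, and
Theorem \ref{lie} and its corollary in Section 4. The last section deals with
involutions and closes with two questions.

\section{Symmetric Groups}

Let $\Omega$ be a finite set. Permutations act on the left. We say that a group $H$ of
permutations of $\Omega$ is of {\it wreath type} if
$\Omega = \Omega_1 \sqcup \cdots \sqcup \Omega_k$ and
$H = H_1 \times \cdots \times H_k$, where $H_i$ fixes the points outside $\Omega_i$ and
acts on $\Omega_i$ as an iterated wreath product of symmetric groups in its natural
imprimitive action. We allow $|\Omega_i|=1$. The $\Omega_i$ are the orbits of $H$.

\begin{lemma} \label{transposition}
Let $H$ be an iterated wreath product of symmetric groups acting on $\Delta$, and let
$S \subseteq \Delta$ with $|S| \ge 2$. Then some element of $H$ stabilizes $S$ and
induces a transposition on it.
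\end{lemma}

\begin{proof}
We use induction on $|\Delta|$. Write $H = K \wr S_r$ with $r \ge 2$, where $K$ is a
smaller iterated wreath product (possibly the trivial group on one point). If $S$ meets
one of the $r$ blocks in at least two points, apply induction to the copy of $K$
supported on that block.

Otherwise, there are two blocks each meeting $S$ in exactly one point, say $a$ and
$b$. Since $K$ is transitive, $H$ contains an element that interchanges these blocks,
interchanges $a$ and $b$, and fixes the other blocks pointwise.
\end{proof}

Let $V=\CC^{\Omega}$ be the permutation module, with orthonormal basis $v_{\omega}$,
$\omega \in \Omega$. If $g$ has cycles of lengths $n_1, \ldots, n_c$, then
\begin{equation} \label{cycles}
\det(1-zg) = \prod_{i=1}^c (1-z^{n_i}).
\end{equation}
So $\det(1+g)$ is nonzero precisely when $g$ has odd order. This function is twice the
sum of the hook characters of $S_n$, and its vanishing on elements of even order is
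well known (see for example \cite{MZ}). We need its average on a coset. Hall, Puder and
Sawin \cite{HPS} use exterior powers to average characteristic polynomials over a
group, and we argue in the same spirit.

\begin{lemma} \label{average}
Let $H$ be of wreath type, and let $e = |H|^{-1} \sum_{h \in H} h$ be the orthogonal
projection of $V$ onto $V^H$. For every permutation $x$ of $\Omega$ and every
$z \in \CC$,
$$
\frac{1}{|H|} \sum_{h \in H} \det(1-zxh) = \det(1-zxe).
$$
\end{lemma}

\begin{proof}
We claim that $|H|^{-1} \sum_h \wedge^d(h) = \wedge^d(e)$ for each $d$. Apply both sides
to $w=v_{\omega_1} \wedge \cdots \wedge v_{\omega_d}$, where the $\omega_i$ are distinct.

Suppose that $\omega_i$ and $\omega_j$ lie in the same orbit for some $i \ne j$. By Lemma
\ref{transposition}, some element of $H$ sends $w$ to $-w$, whence the left side kills
$w$. So does the right side, since $ev_{\omega_i} = ev_{\omega_j}$.

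Now suppose that the $\omega_i$ lie in distinct orbits. They are then moved by distinct
direct factors of $H$. Averaging over one factor at a time, we see that the left side
sends $w$ to $ev_{\omega_1} \wedge \cdots \wedge ev_{\omega_d}$. This proves the claim.

Multiply by $\wedge^d(x)$ and take traces. Since
$\det(1-zA) = \sum_d (-z)^d \, \tr \wedge^d(A)$ for any endomorphism $A$, the result
follows.
\end{proof}

\begin{theorem} \label{criterion}
Let $H$ be of wreath type, let $x$ be a permutation of $\Omega$ and let $m \ge 2$ be an
integer. The following are equivalent:
\begin{enumerate}
\item every element of $xH$ has a cycle of length divisible by $m$;
\item there are disjoint nonempty $H$-invariant subsets $\Delta_i$ of $\Omega$, indexed by
$i \in \mathbb{Z}/m$, with $x\Delta_i = \Delta_{i+1}$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (2) holds, then each $xh$ permutes the $\Delta_i$ cyclically. So any cycle of $xh$
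meeting $\Delta_0$ has length divisible by $m$.

Assume (1), and let $\zeta$ be a primitive $m$th root of $1$. By \eqref{cycles},
$\det(1-\zeta xh)=0$ for all $h \in H$. By Lemma \ref{average}, there is a nonzero
$v \in V$ with $\zeta xev = v$. Since $\zeta x$ is unitary, $\|ev\|=\|v\|$. As $e$ is an
orthogonal projection, this forces $ev=v$, whence $\zeta xv=v$.

Write $v = \sum f(\omega) v_{\omega}$. Then $f$ is constant on the orbits of $H$ and
$f(x\omega) = \zeta f(\omega)$. Let $c$ be a nonzero value of $f$, and take
$\Delta_i = f^{-1}(\zeta^i c)$.
\end{proof}

We can now prove Theorem \ref{sym}.

\begin{proof}
A Sylow $2$-subgroup $P$ of $S_n$ is of wreath type, and its orbit sizes are the distinct
powers of $2$ in the binary expansion of $n$. Thus, two disjoint nonempty $P$-invariant
sets have different sizes, and no permutation interchanges them. By Theorem
\ref{criterion} with $m=2$, every coset $xP$ contains an element $xh$ of odd order.

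Suppose that $x \in A_n$. Since $xh$ has odd order, it is an even permutation. So $h$ lies
in the Sylow $2$-subgroup $P \cap A_n$ of $A_n$.
\end{proof}

\section{Composition Factors}

To pass to extensions, we need a version of Paige's property that allows outer
automorphisms of odd order. We identify a nonabelian simple group with its group of inner
automorphisms.

\begin{lemma} \label{outer}
Let $S$ be a nonabelian simple group that is alternating or of Lie type in characteristic
$2$, and let $U$ be a Sylow $2$-subgroup of $S$. If $\alpha \in \Aut(S)$ has odd order in
$\Out(S)$, then $\alpha U$ contains an element of odd order.
\end{lemma}

\begin{proof}
If $S$ is alternating, then $\Out(S)$ is a $2$-group. So $\alpha \in S$ and Theorem
\ref{sym} applies.

Let $S$ be of Lie type, with Borel subgroup $B=N_S(U)$. We use the following standard
facts (see \cite[Chapters 6 and 10]{C}). The Steinberg character $\mathrm{St}$ is
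irreducible and invariant under $\Aut(S)$. It restricts to the regular character of $U$,
and it occurs exactly once in $1_B^S$. Moreover, if $e_B = |B|^{-1}\sum_{b \in B} b$, then
$e_Bse_B$ is a unit of the Hecke algebra $e_B \CC S e_B$ for every $s \in S$.

Set $A = S\langle \alpha \rangle$. Since $A/S$ is cyclic, $\mathrm{St}$ extends to a
character $\theta$ of $A$. Since $|A:S|$ is odd, $\theta(1)=|U|$ is the $2$-part of $|A|$.
Thus, $\theta$ vanishes on all elements of even order \cite[Theorem 8.17]{I}.

Let $M$ be a unitary module affording $\theta$. The subspaces $M^B \le M^U$ both have
dimension $1$, and so both are spanned by a unit vector $v$. By the Frattini argument,
$\alpha = s\phi$ with $s \in S$ and $\phi \in N_A(U)$. Then $\phi v = cv$ with $c \ne 0$,
whence
$$
\frac{1}{|U|} \sum_{u \in U} \theta(\alpha u) = \langle \alpha v, v \rangle
= c \langle sv, v \rangle .
$$
Now $\langle sv,v \rangle$ is the scalar by which $e_Bse_B$ acts on $M^B$, and so it is
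nonzero. Thus, $\theta(\alpha u) \ne 0$ for some $u \in U$, and $\alpha u$ has odd order.
\end{proof}

Theorem \ref{factors} now follows by induction on $|G|$.

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $G \ne 1$ and let $x \in G$. Let $N$ be a minimal normal
subgroup of $G$. By induction applied to $G/N$, there is $y \in xP$ such that $yN$ has odd
order. If $|N|$ is odd, then $y$ has odd order. If $N$ is a $2$-group, then $N \le P$ and
the odd part of $y$ lies in $yN \subseteq xP$.

So assume that $N = S_1 \times \cdots \times S_k$ with the $S_i$ nonabelian simple. Then
$P \cap N = U_1 \times \cdots \times U_k$, where $U_i$ is a Sylow $2$-subgroup of $S_i$. For
any $u \in P \cap N$, some odd power of $yu$ lies in $N$. Since $Z(N)=1$, it suffices to
choose $u$ so that $yu$ induces an automorphism of $N$ of odd order.

We choose the components of $u$ separately for each orbit of $\langle y \rangle$ on the
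$S_i$. Let $S_1, \ldots, S_m$ be such an orbit, and note that $m$ is odd. The automorphism
$\alpha$ of $S_1$ induced by $y^m$ has odd order in $\Out(S_1)$. By Lemma \ref{outer}, there
is $u_1 \in U_1$ such that $\alpha u_1$ has odd order. Let $u$ have component $u_1$ in $S_1$
and trivial components in $S_2, \ldots, S_m$. Then $(yu)^m$ induces $\alpha u_1$ on $S_1$.
Since $yu$ permutes $S_1, \ldots, S_m$ transitively, $(yu)^m$ acts with the same odd order on
each of them, whence the result.
\end{proof}

\section{Groups of Lie Type}

In this section we prove Theorem \ref{lie}. As in \cite{T} and \cite{GG}, the required
coset will come from a rational point on a variety, and as in \cite{GG} we find the point
by the Lang--Weil estimate \cite{LW}. The work lies in showing that the variety is
geometrically irreducible. In \cite{GG} this is done with explicit equations for $\SL_2$.
We compare ramification divisors instead.

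Let $k$ be the algebraic closure of $\FF_{q_0}$, and identify varieties with their
$k$-points. Let $\bT$ be a maximal torus of $\bG$, with Weyl group $W$ and $p$-torsion
subgroup $\bT[p]$. Let $\bG^{\mathrm{rs}}$ be the open set of regular semisimple elements.
Fix $a \in \bT$, set $Y = \bG/\bT \times \bT$ and define
$$
\pi: Y \rightarrow \bG, \qquad \pi(g\bT, \tau) = g a \tau^p g^{-1}.
$$
Choose $b \in \bT$ with $b^p=a$ and put $\sigma = b\tau$. Then
$\pi(g\bT,\tau) = g\sigma^pg^{-1}$. So over $\bG^{\mathrm{rs}}$, the map $\pi$ is the
composite of the $p$th power map on $\bT$ with the usual \'etale $W$-cover of
$\bG^{\mathrm{rs}}$. Since $p$ is invertible in $k$, it is a finite \'etale Galois cover
there, with group $\bT[p] \rtimes W$. As $Y$ is irreducible, $L=k(Y)$ is a Galois extension
of $K=k(\bG)$ with this group.

\begin{lemma} \label{unramified}
Let $M$ be a subfield of $L$ that is Galois over $K$. If $M/K$ is unramified along every
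prime divisor of $\bG$, then $M=K$.
\end{lemma}

\begin{proof}
Let $\bG'$ be the normalization of $\bG$ in $M$. By purity of the branch locus
\cite[Expos\'e X]{SGA}, the map $\bG' \rightarrow \bG$ is finite and \'etale. So $\Gal(M/K)$
acts regularly on the fiber over $1$.

Let $\bB = \bT\bU$ be a Borel subgroup with unipotent radical $\bU$, and set
$$
\tilde Y = \{ (g\bB, y, \sigma) \in \bG/\bB \times \bG \times \bT : g^{-1}yg \in \sigma^p \bU \}.
$$
This is a locally trivial bundle over $\bG/\bB$ with fiber $\bT \times \bU$, and so is smooth
and irreducible. It is finite over the Grothendieck--Springer variety of pairs $(g\bB,y)$
with $g^{-1}yg \in \bB$, whence the projection $\tilde Y \rightarrow \bG$ is proper. The map
$(g\bT, \tau) \mapsto (g\bB, g\sigma^pg^{-1}, \sigma)$, with $\sigma=b\tau$, identifies $Y$
and $\tilde Y$ over $\bG^{\mathrm{rs}}$. The group $\bT[p]$ acts on $\tilde Y$ by
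multiplication on the last coordinate.

Since $\tilde Y$ is normal with function field $L$, its projection to $\bG$ factors through
a $\bT[p]$-equivariant morphism $\psi:\tilde Y \rightarrow \bG'$. This is proper and dominant,
and hence surjective. The fiber of $\tilde Y$ over $1$ is $\bG/\bB \times \bT[p]$, and $\psi$ is
constant on each of its connected components. These components are permuted transitively by
$\bT[p]$. Thus, $\bT[p]$ is transitive on the fiber of $\bG'$ over $1$, and so maps onto
$\Gal(M/K)$.

Suppose that $M \ne K$. Then $M$ contains a cyclic extension $K(h^{1/p})$ of degree $p$. Since
$\bG$ is semisimple and simply connected, $k[\bG]$ is a unique factorization domain whose units
are the nonzero constants. So we may take $h \in k[\bG]$, not divisible by the $p$th power of
any irreducible element. The extension is ramified along every irreducible factor of $h$. Thus,
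$h$ is a constant and so a $p$th power, a contradiction.
\end{proof}

\begin{lemma} \label{divisors}
Let $D$ and $D'$ be prime divisors of $\bG$ that are invariant under conjugation. If $Dv=D'$
with $v \in \bG$, then $v \in Z(\bG)$.
\end{lemma}

\begin{proof}
The stabilizer $\{s \in \bG : Ds=D\}$ is a proper closed normal subgroup of $\bG$, and so lies
in the finite group $Z(\bG)$. Conjugating the equation $Dv=D'$ gives $Dv^g=D'$ for all
$g \in \bG$, whence $v(v^g)^{-1} \in Z(\bG)$. Since $\bG$ is connected, $v(v^g)^{-1}$ is
independent of $g$, and so equals $1$.
\end{proof}

\begin{lemma} \label{irreducible}
Let $u_1, \ldots, u_m \in \bG$ be distinct modulo $Z(\bG)$. Then the variety
$$
X = \{ (x,y_1, \ldots, y_m) \in \bG \times Y^m :
\pi(y_i) = xu_i \in \bG^{\mathrm{rs}} \text{ for all } i \}
$$
is irreducible.
\end{lemma}

\begin{proof}
Let $L_i/K$ be the Galois extension defined by the cover $y \mapsto \pi(y)u_i^{-1}$ of $\bG$,
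viewed inside a fixed algebraic closure of $K$. The variety $X$ is finite and \'etale over the
dense open set $\bigcap_i \bG^{\mathrm{rs}} u_i^{-1}$, with generic fiber the spectrum of
$L_1 \otimes_K \cdots \otimes_K L_m$. So it suffices to show that the $L_i$ are linearly disjoint.

A prime divisor that ramifies in $L_i$ has the form $Du_i^{-1}$, where $D$ is an irreducible
component of $\bG \setminus \bG^{\mathrm{rs}}$. Each such $D$ is invariant under conjugation, as
$\bG$ is connected. By Lemma \ref{divisors}, no prime divisor ramifies in two of the $L_i$. Thus,
$L_i \cap (L_1 \cdots L_{i-1})$ is a Galois extension of $K$ that is unramified along every prime
divisor. By Lemma \ref{unramified}, applied after translation by $u_i$, this intersection is $K$.
Since the extensions are Galois, they are linearly disjoint.
\end{proof}

We are ready for the proof of Theorem \ref{lie}.

\begin{proof}
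By hypothesis, $G(q_0)$ contains a $p$-element outside $Z(\bG)$. It is semisimple, and so lies in
a maximal torus $\bT$ defined over $\FF_{q_0}$. Let $A$ be the Sylow $p$-subgroup of
$\bT(\FF_{q_0})$ and set $Z = A \cap Z(\bG)$. Since $A/Z$ is a nontrivial $p$-group, we can choose
$a \in A \setminus A^pZ$, where $A^p$ is the subgroup of $p$th powers. With these choices, $Y$ and
$\pi$ are defined over $\FF_{q_0}$.

The Frobenius map acts on the character lattice of $\bT$ as $q_0w$, with $w$ of finite order. Let
$p^c$ be the $p$-part of $|G(q_0)|$. Let $N$ be a common multiple of $6$, the order of $w$ and the
order of $q_0$ modulo $p^{c+1}$. For $q=q_0^f$ with $f \equiv 1 \pmod N$, the usual order formulas
\cite[Chapters 2 and 3]{C} express $|G(q)|$ and $|\bT(\FF_q)|$ as integer polynomials in $q$ that do
not depend on $f$. Since $q \equiv q_0 \pmod {p^{c+1}}$, the $p$-parts of these orders do not depend
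on $f$ either. This proves (1), and shows that $A$ is the Sylow $p$-subgroup of $\bT(\FF_q)$.

Let $u_1, \ldots, u_m \in G(q_0)$ represent the elements of $\bar G(q_0)$. The variety $X$ of Lemma
\ref{irreducible} is then defined over $\FF_{q_0}$ and geometrically irreducible. By \cite{LW}, it has
an $\FF_q$-point whenever $f$ is sufficiently large. So there are $x \in G(q)$ and
$\tau_1, \ldots, \tau_m \in \bT(\FF_q)$ such that $xu_i$ is conjugate in $\bG$ to $a\tau_i^p$ for each
$i$. The $p$-part of $a\tau_i^p$ lies in $aA^p$, and so is not central in $\bG$. Thus, the image of
each $xu_i$ in $\bar G(q)$ has order divisible by $p$, which is (2).
\end{proof}

We next deduce Corollary \ref{families}.

\begin{proof}
The first statement is contained in Theorem \ref{factors}. For the second, first consider a type other
than ${}^2G_2$. Apply Theorem \ref{lie} with $p=2$ and $q_0$ the given odd prime. The group
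$\bar G(q_0)$ has even order. For large $f$, the group $\bar G(q)$ is simple, and it has the same type
as $\bar G(q_0)$ because $f \equiv 1 \pmod 6$. By (1), the coset in (2) contains a coset of a Sylow
$2$-subgroup.

In particular, there are infinitely many odd $f$ for which $\PSL_2(3^f)$ has a Sylow $2$-subgroup $Q$
and a coset $xQ$ consisting of elements of even order. The centralizer of an involution $t$ in
${}^2G_2(3^f)$ is $\langle t \rangle \times \PSL_2(3^f)$, and $\langle t \rangle \times Q$ is a Sylow
$2$-subgroup of ${}^2G_2(3^f)$. Every element of $x(\langle t \rangle \times Q)$ has even order.
\end{proof}

\section{Centralizers of Involutions}

Theorem \ref{involutions} is another case of Theorem \ref{criterion}.

\begin{proof}
Suppose that $t$ is a product of $r$ disjoint transpositions. Its centralizer in $S_n$ is
$H = (S_2 \wr S_r) \times S_{n-2r}$, which is of wreath type. The orbits of $H$ are the support
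$\Delta$ of $t$ and, if $2r<n$, its complement. By Theorem \ref{criterion} with $m=2$, the coset $xH$
contains no element of odd order if and only if $x\Delta$ is the complement of $\Delta$. Since
$x\Delta$ is the support of $xtx^{-1}$, this proves the first statement for $S_n$. If $x \in A_n$, then
every element of odd order in $xH$ lies in $x(H \cap A_n)$, and so it holds for $A_n$ as well.

If such a coset occurs in $A_n$, then $n=4r$ with $r$ even. Conversely, let $n=4r$ with $r$ even. Then
$t \in A_n$, and a product of $2r$ disjoint transpositions interchanging $\Delta$ and its complement
also lies in $A_n$.
\end{proof}

Finally, we prove Theorem \ref{modified}. For (2), we use the device of \cite[Section 5]{G}: a coset
without $p'$-elements in a group $T$ lifts to a coset without $p'$-elements in a wreath product with top
group $T$. Here the base group serves to turn a Sylow $2$-subgroup into the centralizer of an
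involution.

\begin{proof}
If $t$ is $2$-central, then $C_G(t)$ contains a Sylow $2$-subgroup $P$ of $G$, and $xC_G(t)$ contains
$xP$. So (1) follows from Theorem \ref{factors}.

Let $T$ be a nonabelian simple group with a Sylow $2$-subgroup $Q$ and a coset $xQ$ consisting of
elements of even order. There are infinitely many such groups, by Corollary \ref{families}. Let $E$ be
the permutation module for $T$ over $\FF_2$ on the cosets of $Q$, and let $E_0=[E,T]$ be the submodule
of vectors of even weight. Since $|T:Q|$ is odd, $E$ is the direct sum of $E_0$ and a trivial module.
Thus, $[E_0,T]=E_0$ and $G = E_0 \rtimes T$ is perfect.

Let $t \in E_0$ be the sum of all the basis vectors other than the one indexed by $Q$. The stabilizer
of $t$ in $T$ is $Q$. So $C_G(t) = E_0Q$ is a Sylow $2$-subgroup of $G$, and $t$ is a $2$-central
involution. The coset $xC_G(t)$ maps onto $xQ$ in $G/E_0$, whence all its elements have even order.
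\end{proof}

In view of Theorem \ref{modified}, the remaining form of the conjecture is:

\begin{question}
Does $(*)$ hold for the sporadic groups, the Tits group and the simple groups of Lie type in odd
characteristic?
\end{question}

Theorem \ref{lie} does not give counterexamples here, since the subgroup is held fixed as $q$ grows,
whereas the centralizer of an involution is not.

For odd $p$, Theorem \ref{criterion} applies to iterated wreath products of $S_p$ but not to their Sylow
$p$-subgroups, for which Lemma \ref{transposition} fails. So we leave open:

\begin{question}
For which odd primes $p$ does every coset of a Sylow $p$-subgroup of every symmetric group contain an
element of order prime to $p$?
\end{question}

\end{document}
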